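\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Spectral Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\ol}{\overline}

\begin{document}

\begin{center}
{\LARGE The maximality problem for dynamical systems\\[4pt] over locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
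\end{center}

\bigskip

\noindent\textbf{Abstract.} We extend Peligrad's maximality theorem for C*-, W*- and multiplier dynamical systems from one-parameter groups to arbitrary locally compact groups $G$. The Hardy algebra is replaced by any $w^*$-closed unital subalgebra of $L^\infty(G)$ invariant under left and right translations. For abelian $G$ this covers every closed subsemigroup of the dual group containing $0$. A maximal spectral subalgebra is shown to be the analytic algebra of a one-parameter subgroup, the fixed point algebra of a subgroup of prime order, or the fixed point algebra of a torsion-free discrete subgroup. In the first two cases we give necessary and sufficient conditions. The third case occurs for every nontrivial torsion-free discrete normal subgroup, and the Arveson and Connes spectra do not decide it, even on the hyperfinite II$_1$ factor.

\section{Introduction}

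By a theorem of Wermer \cite{We}, the disc algebra is a maximal norm closed subalgebra of $C(\T)$. Its elements are the functions with nonnegative spectrum under rotations. One may therefore ask, for any group acting on an operator algebra, when a subalgebra defined by a spectral restriction is maximal. For translations of a compact abelian group, Hoffman and Singer \cite{HS} connected this question with archimedean orders on the dual group; see also Simon \cite{Si}.

Most of the later work concerns an action $\beta$ of $\R$ and its analytic algebra $X^\beta([0,\infty))$. Forelli \cite{Fo} and Muhly \cite{Mu} treated minimal and ergodic flows on commutative algebras. Solel \cite{So1,So2} treated $\sigma$-finite von Neumann algebras, Peligrad and Zsid\'o \cite{PZ} periodic flows on C*-algebras, and Kishimoto \cite{Ki} general flows on C*-algebras. Peligrad \cite{Pel} then gave one spectral condition which is equivalent to maximality for all one-parameter $\F$-dynamical systems. This class contains the C*-, W*- and multiplier systems.

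Here we remove the restrictions on the group and on the spectral set. Let a locally compact group $G$ act faithfully on $X$, and let $\E\subset L^\infty(G)$ be a $w^*$-closed unital subalgebra invariant under left and right translations. The spectral subalgebra $X^\alpha(\E)$ consists of the elements whose coefficient functions $g\mapsto\varphi(\alpha_g(x))$ lie in $\E$. The case considered in \cite{Pel} is that of $\R$ and $H^\infty(\R)$. Our main result (Theorem \ref{main}) says the following.

\begin{itemize}
\item If $\E$ is not self-adjoint, then $X^\alpha(\E)$ is maximal exactly when it is the analytic algebra of a one-parameter subgroup of $G$ whose action satisfies Peligrad's condition. If $G$ is a Lie group, the generator of this subgroup can be taken in an ideal of the Lie algebra isomorphic to $\R$ or to $\mathfrak{sl}_2(\R)$.
\item If $\E$ is self-adjoint, then $X^\alpha(\E)$ is the fixed point algebra of a closed normal subgroup $N$. Unless $N$ is infinite, discrete and torsion-free, it is maximal exactly when $N$ has prime order and Condition \ref{Sp} holds.
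\item For every excluded pair $(G,N)$ there is a system in which the fixed point algebra of $N$ is maximal.
\end{itemize}

No separability is assumed, and the intermediate algebras are not assumed to be invariant. For abelian $G$ and a closed semigroup $P\subset\widehat G$ which contains $0$ and is not a group, the criterion is explicit (Corollary \ref{abelian}): maximality of $X^\alpha(P)$ forces $P$ to lie between an open half-space and the corresponding closed half-space.

We do not give a criterion in the excluded case. We show instead that two automorphisms of the hyperfinite II$_1$ factor can have the same spectra and isomorphic fixed point factors, of which only one is maximal (Proposition \ref{hyp}). The excluded case does not arise if $G$ is compact or $X$ is commutative.

We use the theorem of \cite{Pel} and do not reprove it. The main difficulty is to find the one-parameter subgroup. It comes from an alternative for invariant function algebras, Theorem \ref{alt}. The closest earlier results of this kind known to us are those of Wolf \cite{Wo} and Gangolli \cite{Ga} on self-adjointness of invariant algebras on compact groups, and those of Gichev \cite{Gi1,Gi2}, who related invariant algebras on Lie groups and compact groups to invariant cones. The idea of concentrating powers of a function at the identity was suggested to us by the work of Bekka, Lau and Schlichting \cite{BLS} on Fourier--Stieltjes algebras. Our functions need not be positive definite or vanish at infinity, so their powers must also be controlled far from the identity.

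Section 2 fixes the terminology and records what we need from \cite{Pel}. Section 3 is about function algebras and involves no operator algebras. Section 4 treats fixed point algebras, including the exceptional examples. The main result is proved in Section 5.

\section{Notations and preliminary results}

\begin{definition}[\cite{Pel}]
Let $X$ be a C*-algebra in duality with a Banach space $\F$. We assume that each space norms the other, and that in both weak topologies the convex hull of a relatively compact set is relatively compact. We also assume that the involution of $X$ is $\F$-continuous and the product separately $\F$-continuous. An \emph{$\F$-dynamical system} $(X,G,\alpha)$ is an action of a locally compact group $G$ by $\F$-continuous $*$-automorphisms such that all the functions
\[
\varphi_x(g)=\varphi(\alpha_g(x)),\qquad x\in X,\ \varphi\in\F,
\]
are continuous. It is \emph{faithful} if $\alpha$ is injective. An action of $\R$ is called a \emph{flow}.
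\end{definition}

The basic examples are a C*-algebra with its dual, a von Neumann algebra with its predual, and a multiplier algebra $M(Y)$ with $Y^*$. In general $\F^*$ is a von Neumann algebra containing $X$ as a C*-subalgebra \cite[Proposition 4.1]{Pel}. For a finite measure $\mu$ on $G$, the weak integral $\alpha_\mu=\int\alpha_g\,d\mu(g)$ is an $\F$-continuous operator on $X$ \cite[Proposition 1.4]{Ar}.

For subsets of $X$, the words \emph{closed} and \emph{dense} and the closure bar refer to the $\F$-topology. A closed C*-subalgebra is \emph{simple} if it is nonzero and has no nontrivial closed ideal; it is then a prime C*-algebra. A proper closed subalgebra is \emph{maximal} if no closed subalgebra, self-adjoint or not, lies strictly between it and $X$. We write $EF$ for the linear span of products, and $X^H$ for the fixed point algebra of $H\subset G$. For a flow $\beta$ we write $X^\beta$.

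Suppose that $G$ is abelian. Let $sp(x)\subset\widehat G$ be the Arveson spectrum of $x$, and $sp(\alpha)$ that of the action. For closed $V$ put $X^\alpha(V)=\{x:sp(x)\subset V\}$. For open $V$, this symbol denotes the closed span of the elements with compact spectrum in $V$. We use the following standard facts without further comment (\cite{Ar}, \cite[Section 8.1]{Ped}, \cite[Section 2]{Pel}).
\begin{itemize}
\item $sp(x)=\emptyset$ only for $x=0$, and $sp(x)\subset\{\gamma\}$ if and only if $\alpha_g(x)=\gamma(g)x$ for all $g$.
\item $sp(x^*)=-sp(x)$ and $sp(xy)\subset\ol{sp(x)+sp(y)}$.
\item Given an open cover of $\widehat G$, a closed invariant subspace is the closed span of those of its elements whose spectrum is a compact subset of a member of the cover.
\item If $\theta:H\to G$ is a continuous homomorphism of locally compact abelian groups and $V\subset\widehat H$ is closed, then $X^{\alpha\circ\theta}(V)=X^\alpha(\widehat\theta^{-1}(V))$.
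\item For a flow $\beta$, we have $x\in X^\beta([0,\infty))$ if and only if all $\varphi_x$ belong to $H^\infty(\R)$. If $\beta$ is nontrivial, then
\begin{equation}\label{strict}
X^\beta\subsetneq X^\beta([0,\infty))\subsetneq X .
\end{equation}
\end{itemize}

\begin{condition}[{\cite[4.3]{Pel}}]\label{SC}
The flow $\beta$ is nontrivial and one of the following holds.

a) $sp(\beta)=\{-s,0,s\}$ with $s>0$, and $\ol{EE^*}$ is a simple ideal of $X^\beta$, where $E=X^\beta(\{s\})$.

b) There is a closed invariant ideal $Y\supset X^\beta((0,\infty))$, having no nontrivial closed invariant ideal, such that $Y+X^\beta([0,\infty))$ is dense and $sp(\beta|_Y)=\widetilde\Gamma_\F(\beta|_Y)$.
\end{condition}

Here $s$ belongs to the strong Connes spectrum $\widetilde\Gamma_\F(\beta|_Y)$ if $\ol{D^\beta(V)^*DD^\beta(V)}=D$ for every closed neighborhood $V$ of $s$ and every nonzero closed invariant hereditary C*-subalgebra $D\subset Y$.

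\begin{theorem}[{\cite[Theorem 4.18 and Lemma 4.8]{Pel}}]\label{pel}
i) For a nontrivial flow $\beta$, the algebra $X^\beta([0,\infty))$ is maximal if and only if Condition \ref{SC} holds.

ii) In case b) we have $\ol{Y^\beta(V)DY^\beta(V)^*}=Y$ for every $D$ as above and every open set $V$ meeting $sp(\beta|_Y)$.
\end{theorem}

From now on $G$ is an arbitrary locally compact group, with a left Haar measure.

\begin{definition}
An \emph{invariant algebra} on $G$ is a $w^*$-closed unital subalgebra $\E\subset L^\infty(G)$ invariant under left and right translations. Its \emph{kernel} is the closed normal subgroup $\{g:f(\cdot\,g)=f\text{ for all }f\in\E\}$. It is \emph{analytic along} a one-parameter subgroup $\theta:\R\to G$ if $f\circ\theta\in H^\infty(\R)$ for every continuous $f\in\E$. Its \emph{spectral subalgebra} in a system $(X,G,\alpha)$ is
\[
X^\alpha(\E)=\{x\in X:\varphi_x\in\E\text{ for all }\varphi\in\F\}.
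\]
\end{definition}

If $f\in\E$ and $u\in C_c(G)$, then $f*u\in\E$, so the continuous functions are $w^*$-dense in $\E$. Also, $\E$ contains the limit of any bounded, locally uniformly convergent net of its continuous elements. For a closed normal subgroup $N$ we regard $L^\infty(G/N)$ as the algebra of $N$-invariant elements of $L^\infty(G)$. Part ii) of the next lemma is well known; compare \cite{TT}.

\begin{lemma}\label{basic}
i) $X^\alpha(\E)$ is a closed subalgebra containing $X^G$.

ii) Let $N$ be the kernel of $\E$. Suppose that the real continuous functions in $\E$ separate the points of $G/N$, as they do when $\E$ is self-adjoint. Then $\E=L^\infty(G/N)$ and $X^\alpha(\E)=X^N$.
\end{lemma}

\begin{proof}
i) The space $X^\alpha(\E)$ is the intersection of the kernels of the operators $\alpha_f$, where $f\in L^1(G)$ annihilates $\E$. So it is closed, and it contains $X^G$ because $1\in\E$. Represent $\F^*$ in standard form, write $\varphi=\langle\,\cdot\,\zeta,\zeta'\rangle$ and take an orthonormal basis $(e_j)$. For $x,y\in X^\alpha(\E)$,
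\[
\varphi_{xy}(g)=\sum_j\langle\alpha_g(y)\zeta,e_j\rangle\langle\alpha_g(x)e_j,\zeta'\rangle .
\]
The finite partial sums are uniformly bounded and lie in $\E$. They converge locally uniformly, by the Cauchy--Schwarz inequality and Dini's theorem applied to $\sum_j|\langle\alpha_g(y)\zeta,e_j\rangle|^2=\langle\alpha_g(y^*y)\zeta,\zeta\rangle$. Hence $\varphi_{xy}\in\E$.

ii) By the Stone--Weierstrass theorem, the C*-algebra spanned by the real continuous functions in $\E$ restricts onto $C(Q)$ for every compact $Q\subset G/N$. Lifts can be chosen without increasing the norm. So $C_b(G/N)\subset\E$, and both assertions follow.
\end{proof}

\begin{remark}\label{EP}
i) Let $G$ be abelian and let $P\subset\widehat G$ be a closed subsemigroup containing $0$. The functions with spectrum in $P$ form an invariant algebra $\E_P$, and $X^\alpha(\E_P)=X^\alpha(P)$. This invariant algebra is self-adjoint exactly when $P$ is a group, and its kernel is the annihilator $P^\perp$.

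ii) Assuming faithfulness loses nothing: one can replace $G$ by $G/\ker\alpha$ and $\E$ by $\E\cap L^\infty(G/\ker\alpha)$.
\end{remark}

\section{Invariant algebras associated with locally compact groups}

Fix an invariant algebra $\E$ on $G$. By the Gleason--Yamabe theorem \cite{MZ}, $G$ has an open subgroup $G_1=\varprojlim_{K\in\cK}G_1/K$. Here $\cK$ is a downward directed family of compact normal subgroups of $G_1$, each $G_1/K$ is a Lie group, and every neighborhood of $e$ contains a member of $\cK$. If $G$ is a Lie group we take $\cK=\{\{e\}\}$. Let $\g_K$ be the Lie algebra of $G_1/K$.

Let $\cU$ be the algebra of continuous $f\in\E$ for which $g\mapsto f(\cdot\,g)$ is norm continuous. It is invariant under left and right translations. Let $\cU_K$ consist of its right $K$-invariant elements. The group $G_1/K$ acts on $\cU_K$ by right translations, and we denote by $\cD_K$ the norm dense subalgebra of smooth vectors. Its elements are the $f\in\cU_K$ which are smooth on $G/K$ and have all iterated derivatives bounded, where
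\[
\eta f(x)=\frac{d}{dt}\Big|_{t=0}f(x\exp t\eta),\qquad\eta\in\g_K .
\]
Convolution shows that each continuous $f\in\E$ is a bounded, locally uniform limit of elements of $\bigcup_K\cD_K$.

Given $f_0,\dots,f_m\in\cU_K$ and a net $(x_i)$ in $G$, the Arzel\`a--Ascoli theorem gives a subnet along which each $f_j(x_i\,\cdot)$ converges locally uniformly to some $\tilde f_j\in\cU_K$. If the $f_j$ lie in $\cD_K$, so do the $\tilde f_j$, and the derivatives converge too. We call $(\tilde f_j)$ a \emph{limit of translates} of $(f_j)$.

Put
\[
\cP_K=\{h\in\cD_K:h(e)=1=\|h\|\},\qquad\xi_h(\eta)=-i\,\eta h(e).
\]
Since $|h|$ is maximal at $e$, the functional $\xi_h$ is real. The set $\cP_K$ is convex, contains $1$ and is closed under products, and $\xi_{hh'}=\xi_h+\xi_{h'}$. Thus $\Omega_K=\{\xi_h:h\in\cP_K\}$ is a convex cone in $\g_K^*$. Its dual cone is
\[
W_K=\{\eta\in\g_K:\xi(\eta)\ge0\text{ for all }\xi\in\Omega_K\}.
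\]

\begin{lemma}\label{cone}
We have $\eta\in W_K$ if and only if $t\mapsto f(\exp t\eta)$ belongs to $H^\infty(\R)$ for all $f\in\cU_K$.
\end{lemma}

\begin{proof}
Assume the second property and let $h\in\cP_K$. Both $F(t)=h(\exp t\eta)$ and $F'$ extend boundedly and analytically to the upper half plane, continuously up to the boundary. There $|F|\le1$ and $F(is)=1-s\xi_h(\eta)+o(s)$. So $\xi_h(\eta)\ge0$.

Conversely let $\eta\in W_K$ and $\lambda<0$. If $f\in\cD_K$ has norm one, some limit of translates of $f$ is a unimodular multiple of an element $h\in\cP_K$. Therefore
\begin{equation}\label{diss}
\|\eta f-i\lambda f\|\ge|\eta h(e)-i\lambda|=\xi_h(\eta)-\lambda\ge|\lambda| .
\end{equation}
Let $T_t$ be right translation by $\exp t\eta$ on $\cU_K$. Suppose that $\lambda$ belongs to the Arveson spectrum of $T$. Then there are unit vectors $f_n$, which we may take in $\cD_K$, with $\|T_tf_n-e^{i\lambda t}f_n\|\to0$ uniformly on $[0,1]$ \cite[8.1.9]{Ped}. The functions $f_n'=\int_0^1e^{-i\lambda t}T_tf_n\,dt$ lie in $\cD_K$ and satisfy $\|f_n'\|\to1$ and $\eta f_n'-i\lambda f_n'=e^{-i\lambda}T_1f_n-f_n\to0$. This contradicts (\ref{diss}). So $T$ has spectrum in $[0,\infty)$, as required.
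\end{proof}

The next lemma is a version of the classical construction of a peak function at a farthest point. What matters is that the estimate holds on all of $G$.

\begin{lemma}\label{peak}
Let $f_0,\dots,f_m\in\cU_K$ with $f_0\ne0$. There are a limit of translates $(\tilde f_j)$ and $h\in\cU_K$ such that $\tilde f_0(e)\neq0$, $h(e)=1$ and
\[
|h|\le\exp\Big(-\sum_{j=0}^m|\tilde f_j-\tilde f_j(e)|^2\Big).
\]
If all $f_j$ lie in $\cD_K$, then $h\in\cP_K$.
\end{lemma}

\begin{proof}
Choose $c\ge1$ with $c^2\|f_0\|^2>\sum_{j\ge1}\|f_j\|^2$ and let $\Phi=(cf_0,f_1,\dots,f_m)$. Take a limit of translates $\tilde\Phi$ along points at which the Euclidean norm $|\Phi|$ tends to its supremum. Put $p=\tilde\Phi(e)$. Then $|\tilde\Phi|\le|p|$, and $p_0\ne0$ by the choice of $c$. The inequality $|\tilde\Phi|^2\le|p|^2$ says that $2\,\mathrm{Re}\langle\tilde\Phi-p,p\rangle\le-|\tilde\Phi-p|^2$. So $h=\exp(2\langle\tilde\Phi-p,p\rangle)$ has the required properties.
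\end{proof}

\begin{lemma}\label{laplace}
Suppose that $W_K=\{0\}$, and let $d=\dim\g_K$. There are $\psi\in\cP_K$, a relatively compact open neighborhood $U$ of $K$ and constants $M$ and $c\ne0$ such that

i) $n^{d/2}\int_{yU}|\psi|^n\,dx\le M$ for all $y\in G$ and $n\ge1$;

ii) on $U$, the measures $n^{d/2}\psi^n\,dx$ converge vaguely to $c\,m_K$, where $m_K$ is the Haar probability measure of $K$.
\end{lemma}

\begin{proof}
If $d=0$, take $\psi=1$ and $U=K$. Let $d>0$. A convex cone with zero dual cone is the whole space, so $\Omega_K=\g_K^*$. Fix a basis $\eta_1,\dots,\eta_d$ of $\g_K$, and choose $f_1,\dots,f_d\in\cP_K$ such that the $\xi_{f_j}$ form the dual basis. Then $f_0=\det(\eta_if_j)$ is a nonzero element of $\cD_K$. Apply Lemma \ref{peak} and put
\[
\Psi=(\tilde f_j-\tilde f_j(e))_{j=0}^d,\qquad a=\tfrac12|\tilde f_0(e)|>0 .
\]
Thus $|h|\le e^{-|\Psi|^2}$ and $\tilde f_0=\det(\eta_i\tilde f_j)$. At any point where $|\Psi|<a$, this determinant has modulus greater than $a$. The inverses of the matrices $(\eta_i\tilde f_j)$ are therefore uniformly bounded at these points. The second derivatives of $\Psi$ are bounded on $G$, so Taylor's formula gives $b,r>0$ such that
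\begin{equation}\label{imm}
|\Psi(x\exp\eta)-\Psi(x)|\ge b|\eta|\qquad\text{if }|\Psi(x)|<a,\ |\eta|\le r .
\end{equation}
Decrease $r$ so that $\exp$ is a chart near $\{|\eta|\le r\}$. Let $U$ be the preimage of an open neighborhood of the identity of $G_1/K$, so small that the image of $\ol U^{-1}\ol U$ lies in $\exp\{|\eta|\le r\}$.

Given $y\in G$, let $x$ minimize $|\Psi|$ on $y\ol U$. If $|\Psi(x)|\ge a$, then $|h|^n\le e^{-na^2}$ on $yU$. Otherwise write $z\in yU$ as $x\exp\eta$ modulo $K$. By (\ref{imm}) and minimality, $2|\Psi(z)|\ge b|\eta|$. Hence $\int_{yU}|h|^n$ is at most a fixed multiple of $\int e^{-nb^2|\eta|^2/4}d\eta$. In both cases it is $O(n^{-d/2})$, uniformly in $y$.

Choose $h'\in\cP_K$ with $\xi_{h'}=-\xi_h$ and let $\psi=hh'$. Since $|\psi|\le|h|$, i) holds. Moreover $\psi(\exp\eta)=1-Q(\eta)+O(|\eta|^3)$ for a complex quadratic form $Q$. By (\ref{imm}) at $x=e$, we have $|\psi(\exp\eta)|\le e^{-b^2|\eta|^2}$ for $|\eta|\le r$. So $\mathrm{Re}\,Q$ is positive definite. Substituting $\eta/\sqrt n$ for $\eta$ and using dominated convergence gives ii), with $c$ a positive multiple of $\int e^{-Q}=\pi^{d/2}(\det Q)^{-1/2}\ne0$.
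\end{proof}

Let $N_K=\{g\in G:f(\cdot\,g)=f\text{ for all }f\in\cU_K\}$. These closed subgroups decrease with $K$, and their intersection is the kernel of $\E$. Clearly $K\subset N_K$.

\begin{lemma}\label{sep}
Suppose that $\cU|_K$ is norm dense in $C(K)$. For every $g\notin N_K$ there is $h\in\cU_K$ with $h(e)=1=\|h\|$ and $|h(g)|<1$.
\end{lemma}

\begin{proof}
After a left translation, we find $f_1\in\cU_K$ with $f_1(g)\ne f_1(e)$. By density there is $v\in\cU$ such that
\[
f_0(x)=\int_K\big(f_1(xkg)-f_1(x)\big)v(xk)\,dk
\]
is nonzero at $e$. This function is the average of the right $K$-translates of $(f_1(\cdot\,g)-f_1)v\in\cU$, so it lies in $\cU_K$. Apply Lemma \ref{peak} to $f_0,f_1$. Since
\[
0<|\tilde f_0(e)|\le\|v\|\sup_{k\in K}|\tilde f_1(kg)-\tilde f_1(e)|,
\]
the resulting function $h$ satisfies $|h(kg)|<1$ for some $k\in K$. As $h(k)=1$, the translate $h(k\,\cdot)$ is the function we want.
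\end{proof}

We come to the alternative. Its hypothesis is automatic for Lie groups, and in Section 5 it will be a consequence of maximality.

\begin{theorem}\label{alt}
Suppose that $\cU|_{K_0}$ is norm dense in $C(K_0)$ for some $K_0\in\cK$. Then $\E$ is self-adjoint, or $\E$ is analytic along a nontrivial one-parameter subgroup of $G$.
\end{theorem}

\begin{proof}
We consider only $K\subset K_0$. For $K'\subset K$ we have $\cP_K\subset\cP_{K'}$, so the projection $\g_{K'}\to\g_K$ maps $W_{K'}$ into $W_K$. Let $q_K$ be the projection of $\g_K$ onto $\g_{K_0}$.

We claim that $W_K\cap\ker q_K=\{0\}$. Averaging over $K$ shows that $\cU_K|_{K_0}$ is dense in $C(K_0/K)$. If $\eta\in W_K\cap\ker q_K$, Lemma \ref{cone} then shows that every real continuous function on $K_0/K$ is analytic, hence constant, along $\exp t\eta$. So $\eta=0$.

Fix a norm on $\g_{K_0}$. By the claim, the sets $\{\eta\in W_K:|q_K\eta|=1\}$ are compact. They form a projective system. If all of them are nonempty, choose $(\eta_K)$ in the limit. Then $\theta(t)=(\exp t\eta_K)_K$ is a nontrivial one-parameter subgroup of $G_1$, and $\E$ is analytic along it by Lemma \ref{cone} and approximation.

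Otherwise $W_K=\{0\}$ for all small $K$. Fix such a $K$ and take $\psi,U,M,c$ from Lemma \ref{laplace}. Let $\mathcal M$ be the vague closure of the set of Radon measures
\[
\Big\{f\,dx:\ f\in\cU_K,\ \sup_{y\in G}\int_{yU}|f|\,dx\le M\Big\}.
\]
It is vaguely compact, and stable under multiplication by the unit ball of $\cU_K$. For fixed $u\in C_c(G)$, the functions $f*u$ with $f$ as above are uniformly bounded and equicontinuous. Hence $\mathcal M*C_c(G)\subset\E$.

Let $\nu\in\mathcal M$ be a cluster point of the measures $n^{d/2}\psi^ndx$, so that $\nu|_U=c\,m_K$. Right translation by $g\in N_K$ multiplies every element of $\mathcal M$ by the same positive number, a value of the modular function. So $c^{-1}\nu$ is positive on each of the open sets $Ug$, $g\in N_K$. Consequently $\mu=c^{-1}1_{N_K}\nu$ is a positive measure whose support contains $e$.

Let $Q$ be a compact set disjoint from $N_K$. A finite product of powers of the functions in Lemma \ref{sep} has norm one, equals $1$ on $N_K$, and can be made as small as we like on $Q$. By inner regularity, $1_{N_K}\nu$ is a vague limit of products of $\nu$ with such functions. Thus $1_{N_K}\nu\in\mathcal M$, and $\mu*C_c(G)\subset\E$.

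Now let $g$ lie outside the kernel of $\E$. Choose $K$ as above with $g\notin N_K$, and choose $u\ge0$ in $C_c(G)$ with $u(e)>0$ and $u=0$ on $N_Kg$. The real continuous function $\mu*u\in\E$ is positive at $e$ and vanishes at $g$. By translation invariance and Lemma \ref{basic} ii), $\E$ is self-adjoint.
\end{proof}

\section{Maximality of fixed point algebras}

We begin with a group $C$ of prime order $p$ acting faithfully on $X$. Write $X=\bigoplus_{j\in\Z/p}X_j$ for the decomposition into spectral subspaces, $\pi_j$ for the continuous projection onto $X_j$, and $A=X_0=X^C$.

\begin{condition}\label{Sp}
a) There is a simple closed ideal $J$ of $A$ such that $\ol{X_jX_j^*}=J$ for all $j\ne0$; and

b) if $p>2$, the closed ideal $Y=J+\sum_{j\ne0}X_j$ of $X$ is simple.
\end{condition}

Part a) is the analogue of Condition (S) of \cite{PZ}. Part b) is needed because intermediate algebras need not be invariant, as the cyclic shift on $\mathbb C^3$ shows. For outer actions on simple C*-algebras, the absence of intermediate C*-algebras belongs to the known Galois theory \cite{Iz}. We give an algebraic argument which applies to all closed subalgebras.

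Assume a) and put $Y_j=Y\cap X_j$. Approximate identities show that $Y_j=\ol{JY_j}=\ol{Y_jJ}$. In particular $Y$ is the closed ideal generated by $J$. If $E\subset Y_j$ is a nonzero $A$-bimodule, then $EE^*$ and $E^*E$ are nonzero ideals of $J$, hence dense in $J$. Since $EE^*Y_j\subset E$, it follows that
\begin{equation}\label{bim}
\ol E=Y_j,\qquad Ey\ne\{0\}\ne yE\quad\text{for all }0\ne y\in Y .
\end{equation}
So $X_j^n$ is dense in $Y_{nj}$. Thus $A$ and any one $X_j$, $j\ne0$, generate $X$ as a closed algebra.

\begin{lemma}\label{disj}
Assume Condition \ref{Sp} a), and suppose that $Y$ is simple. If $i\neq j$, every nonzero $A$-bimodule $R\subset Y_i\oplus Y_j$ contains a nonzero element with a zero coordinate.
\end{lemma}

\begin{proof}
Suppose not. We show that
\begin{equation}\label{comm}
xwy'=ywx'\qquad\text{for all }(x,y),(x',y')\in R
\end{equation}
for every $w\in X$. If $w\in X_{-i}$, then $xw$ and $wx'$ lie in $A$. The element $xw(x',y')-(x,y)wx'$ of $R$ has first coordinate zero, so (\ref{comm}) holds.

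Suppose that (\ref{comm}) holds on $X_k$. Let $w\in X_{k+i-j}$, $z\in X_{-i}$ and $(x'',y'')\in R$. Then $zyw\in X_k$, and
\[
y''(zyw)x'=x''(zyw)y'=(x''zy)wy'=y''zxwy' .
\]
The products $y''z$ span a nonzero $A$-bimodule in $Y_{j-i}$, so $ywx'=xwy'$ by (\ref{bim}). Since $i-j$ generates $\Z/p$, this proves (\ref{comm}) for all $w$.

In a prime C*-algebra, the identity $xwy=ywx$ for all $w$ implies that $x$ and $y$ are linearly dependent \cite[Section 4]{Ma}. This is impossible for nonzero $x\in Y_i$ and $y\in Y_j$.
\end{proof}

\begin{lemma}\label{scalar}
Let $(X,H,\alpha)$ be an $\F$-dynamical system with $H$ abelian, and let $E\neq\{0\}$ be a closed invariant subspace. Suppose that $EE^*\subset J\subset X^H$ and $E^*JE\subset X^H$ for a simple closed C*-subalgebra $J$. Then $H$ acts on $E$ by a character.
\end{lemma}

\begin{proof}
Otherwise there are nonzero $x,y\in E$ with disjoint compact spectra. The elements of $x^*Jy$ have spectrum in $\{0\}\cap(sp(y)-sp(x))=\emptyset$. So $xx^*Jyy^*=\{0\}$, although $J$ is prime.
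\end{proof}

\begin{proposition}\label{prime}
The algebra $A=X^C$ is maximal if and only if Condition \ref{Sp} holds. In that case, every $\F$-bicontinuous $*$-automorphism $\sigma$ which fixes $A$ pointwise belongs to $\alpha(C)$.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} Let $B\supsetneq A$ be a closed algebra. Among the nonzero $b\in B$ with $\pi_0b=0$, choose one for which $S=\{j:\pi_jb\ne0\}$ is minimal. Suppose that $S$ contains two indices $i\neq j$. Then $p>2$, and Lemma \ref{disj} applied to
\[
\Big\{(\pi_ix,\pi_jx):x\in B\cap\sum_{k\in S}X_k\Big\}
\]
contradicts minimality. Hence $B\cap X_j\ne\{0\}$ for some $j\ne0$. By (\ref{bim}), $B\supset X_j$, so $B=X$.

\emph{Necessity of a).} Let $A$ be maximal, let $j\ne0$, and let $E\subset X_j$ be a nonzero $A$-bimodule. The closed span of $A$ and the powers $E^n$ is $X$. Applying $\pi_i$ with $i\ne0$, we see that $X_i$ is the closed span of the $E^n$ with $nj=i$. Therefore $X_iX_i^*\subset\ol{EE^*}$.

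Taking $E=X_j$ shows that all the nonzero ideals $\ol{X_jX_j^*}$, $j\ne0$, are equal to one ideal $J$. Taking $E=IX_j$, for a nonzero closed ideal $I\subset J$, gives $J\subset I$. So $J$ is simple. If $j\neq0$ and $X_j\ne\{0\}$, then also $\ol{X_j^*X_j}=J$, so $X_jy\ne\{0\}$ for $0\neq y\in Y$. Hence all powers of $X_j$ are nonzero, and no $X_i$ vanishes. This proves a).

\emph{The case in which $Y$ is not simple.} By (\ref{bim}), no nonzero closed ideal $I\subset Y$ is contained in $A$. So $A+I$ is dense. For $e\ne g\in C$ it follows that $\alpha_g(x)-x\in\ol{I+\alpha_g(I)}$ for all $x\in X$, whence
\begin{equation}\label{two}
\ol{I+\alpha_g(I)}=Y .
\end{equation}
A nonzero closed $C$-invariant ideal of $Y$ meets $J$ nontrivially, so it equals $Y$. Start with a nontrivial closed ideal of $Y$, and let $I$ be a nonzero intersection of as many of its translates as possible. The intersection of all $p$ translates is zero, and no nonempty proper subset of $C$ is invariant under a nontrivial translation. So the $p$ translates of $I$ are mutually orthogonal. By (\ref{two}), $p=2$. This proves the necessity of b).

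Applying (\ref{two}) to a nonzero closed ideal contained in $I$, and multiplying by $I$, shows that $I$ is minimal. So $I$ and $\alpha_g(I)$ are the only minimal closed ideals of $Y$. Now $\sigma$ preserves $Y$, because it fixes $J$. Composing it with $\alpha_g$ if necessary, we may assume that it preserves both minimal ideals. Since $A+I$ and $A+\alpha_g(I)$ are dense, $\sigma(x)-x\in I\cap\alpha_g(I)=\{0\}$ for all $x$.

\emph{The last assertion when $Y$ is simple.} For $j\ne1$, apply Lemma \ref{disj} to the graph of $\pi_j\sigma:X_1\to Y_j$. This bimodule map has nonzero kernel, so it vanishes by (\ref{bim}). Thus $X_1$ is invariant under $\sigma$, and likewise under $\sigma^{-1}$. By Lemma \ref{scalar} with $H=\Z$, $\sigma$ acts on $X_1$ by a scalar $\lambda$. Since $\{0\}\ne X_1^p\subset A$, we have $\lambda^p=1$. So $\sigma$ agrees with an element of $\alpha(C)$ on $A$ and $X_1$, and hence on $X$.
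\end{proof}

\begin{theorem}\label{fixed}
Let $(X,N,\alpha)$ be a faithful $\F$-dynamical system, where $N$ is not an infinite torsion-free discrete group. Then $X^N$ is maximal if and only if $N$ has prime order and Condition \ref{Sp} holds.
\end{theorem}

\begin{proof}
By Proposition \ref{prime} it suffices to show that, if $X^N$ is maximal, then $N$ has prime order. Clearly $N\ne\{e\}$, and $X^C=X^N$ for every nontrivial subgroup $C$. By (\ref{strict}), $N$ has no nontrivial one-parameter subgroup. If it also had no nontrivial compact subgroup, the Gleason--Yamabe theorem would make it a zero-dimensional Lie group, hence discrete and torsion-free. So $N$ contains a nontrivial compact subgroup $C$, which we may take abelian.

Let $0\ne\gamma\in sp(\alpha|_C)$. The closed span of the eigenspaces for $n\gamma$, $n\ge0$, is an algebra larger than $X^C$, so it is $X$. Hence $sp(\alpha|_C)\subset\{n\gamma:n\ge0\}$. Since this spectrum contains $-\gamma$ and generates $\widehat C$, the group $C$ is finite. Replace it by a subgroup of prime order. The last assertion of Proposition \ref{prime} gives $N=C$.
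\end{proof}

We now show that the exception in Theorem \ref{fixed} cannot be made smaller.

\begin{lemma}\label{tf}
Let $N$ be a torsion-free group. Let $\mathcal C$ be a nonzero norm closed subalgebra of $c_0(N)$ or of $\ell^1(N)$, with the pointwise product. If $\mathcal C$ is invariant under left translations, it contains every point mass.
\end{lemma}

\begin{proof}
Take $f\in\mathcal C$ with $f(e)=1=\|f\|_\infty$. The powers of $(f+f^2)/2$ converge in $\mathcal C$ to the indicator of a finite set containing $e$. Let $S$ be a smallest finite set with $e\in S$ and $1_S\in\mathcal C$. For $s\in S$, the set $S\cap s^{-1}S$ has the same properties, so $s^{-1}S=S$. Thus $S$ is a finite subgroup, and $S=\{e\}$.
\end{proof}

The next proof uses Powers averaging \cite{Po} over group elements which act trivially. This device was used for intermediate C*-algebras by Amrutam \cite{Am}.

\begin{proposition}\label{exotic}
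Let $N\neq\{e\}$ be a torsion-free discrete normal subgroup of a locally compact group $G$. There is a faithful C*-dynamical system $(X,G,\alpha)$, with $X$ unital, in which $X^N$ is maximal.
\end{proposition}

\begin{proof}
Let $D=\mathbb C1+C_0(G/N)+C_0(G)\subset C_b(G)$, with $G$ acting by right translations. Then $D^N=\mathbb C1+C_0(G/N)$. Let $F$ be the free group on the set $G\sqcup\{a_1,a_2,\dots\}$. Let the generators from $G$ act on $D$ by left translations, and the $a_j$ trivially. Put $X=D\rtimes_rF$, with canonical unitaries $u_t$ and expectation $E:X\to D$. The right translations extend to an action $\alpha$ which fixes every $u_t$.

For $e\ne t\in F$, the elements $a_jta_j^{-1}$ with $j$ large are free. A sum of $m$ free generators has norm at most $2\sqrt m$ in the regular representation \cite{Ha}. By approximation with finite sums,
\[
\frac1m\sum_{j=1}^mu_{a_j}xu_{a_j}^*\longrightarrow E(x)\quad\text{in norm, for all }x\in X .
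\]
Let $B\supsetneq X^N$ be a closed algebra. For $x\in B\setminus X^N$, all the coefficients $E(xu_t^*)$ lie in $B$, and one of them is not in $D^N$. Hence $B_0=B\cap C_0(G)$ is nonzero. It is a closed algebra and a $C_0(G/N)$-module, and it is invariant under left translations. By Lemma \ref{tf}, its restriction to each coset $gN$ is dense in $c_0(gN)$.

Let $f\in C_c(G)$ and $\varepsilon>0$. For each coset choose $b\in B_0$ with $|f-b|<\varepsilon$ on that coset. The set $\{|f-b|\ge\varepsilon\}$ is compact, so the inequality also holds on all nearby cosets. A finite partition of unity in $C_c(G/N)$ over the image of the support of $f$ now gives an element of $B_0$ within $\varepsilon$ of $f$. So $B\supset D$, and $B=X$.
\end{proof}

The following example is in the spirit of Jiang's study of $L(SL_2(\mathbb Q))\subset L(\mathbb Q^2\rtimes SL_2(\mathbb Q))$ \cite{Ji}. Maximal von Neumann subalgebras of infinite index in the hyperfinite factor were found in \cite{JS}. Here we need a fixed point algebra, and we must also exclude non-self-adjoint intermediate algebras.

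\begin{proposition}\label{hyp}
The hyperfinite II$_1$ factor has two automorphisms with the following properties. Their fixed point algebras are isomorphic factors, their Arveson and Connes spectra all equal $\T$, and their implementing unitaries on $L^2$ are unitarily equivalent. The first fixed point algebra is a maximal $w^*$-closed subalgebra, and the second is not.
\end{proposition}

\begin{proof}
Let $k=\mathbb F_2(t)$; the group $k^\times$ is torsion-free. Let $V=\bigoplus_{j\in\Z}ke_j$. Let $\Lambda\subset GL(V)$ be generated by the shift and by the invertible upper triangular matrices which differ from the identity in finitely many entries. It is an extension of a locally solvable group by $\Z$, so it is amenable. It acts transitively on $V\setminus\{0\}$.

Suppose that $(w,g)\in V\rtimes\Lambda$ has finitely many conjugates under the stabilizer of $e_0$ in $\Lambda$. Scaling the coordinates $j\ne0$ one at a time shows that $w\in ke_0$ and that $g$ is diagonal. If $g_{ii}\ne1$, take $j>\max(i,0)$ with $g_{jj}=1$. The conjugates of $g$ by the elementary matrices $1+ce_{ij}$, $c\in k$, are then distinct. So $g=1$.

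It follows that $\Lambda$ and $V\rtimes\Lambda$ have infinite nontrivial conjugacy classes. Hence $X=L(V\rtimes\Lambda)$ is the hyperfinite II$_1$ factor \cite{Co2}. The automorphism $\sigma$ induced by $(w,g)\mapsto(tw,g)$ has fixed point algebra $L(\Lambda)$.

Let $B\supsetneq L(\Lambda)$ be a $w^*$-closed algebra. For $v\ne0$, let $E_v$ be the trace preserving expectation onto $L(kv)$. Given $x\in B$, consider the closed convex hull of $\{u_gxu_g^*:g\in\Lambda,\ gv=v\}$. Its element of least $2$-norm is invariant under these conjugations, so it is supported on $kv$. There it has the same coefficients as $x$. Thus $E_v(B)\subset B$.

Let $\mathcal C$ be the space of $c\in\ell^2(k^\times)$ for which $\sum_\lambda c(\lambda)u_{\lambda v}$ is the Fourier series of an element of $B$. By transitivity, $\mathcal C$ does not depend on $v\ne0$; in particular it is translation invariant. It is nonzero: some element of $B$ has a nonzero coefficient at $u_vu_g$ with $v\ne0$, and we can multiply it by $u_g^*$, apply $E_v$ and subtract the trace. It is closed under pointwise products, because
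\[
E_{e_0+e_1}\Big(\sum_\lambda c(\lambda)u_{\lambda e_0}\sum_\mu c'(\mu)u_{\mu e_1}\Big)=\sum_\lambda c(\lambda)c'(\lambda)u_{\lambda(e_0+e_1)} .
\]
So $\mathcal C\cap\ell^1(k^\times)$ is nonzero and Lemma \ref{tf} applies to it. Hence $B$ contains every $u_v$, and $B=X$.

For the second automorphism, replace $V$ by $V\oplus V$ with the diagonal action of $\Lambda$. The same computation of conjugacy classes gives the hyperfinite factor again. The fixed point algebra is still $L(\Lambda)$, and $L(V\rtimes\Lambda)$ is now intermediate. In both cases the implementing unitary is the sum of an infinite-dimensional identity and a bilateral shift of infinite multiplicity. So both Arveson spectra are $\T$. They equal the Connes spectra because the fixed point algebra is a factor \cite[Proposition 2.2.2]{Co1}.
\end{proof}

\begin{remark}\label{commut}
There are no such examples with $X$ commutative. Indeed, let $X^N$ be maximal, let $\sigma\in\alpha(N)$ be nontrivial, and let $Y$ be the closed ideal generated by the elements $\sigma(x)-x$. An ideal contained in $X^N$ annihilates $Y$. So for every nonzero closed ideal $I\subset Y$, the space $X^N+I$ is dense in $X$, and consequently $I+\sigma(I)$ is dense in $Y$. For commutative $Y$ this forces $\dim Y\le2$. Then $\sigma^2$ fixes the dense space $X^N+Y$ pointwise, so $\sigma^2$ is the identity.
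\end{remark}

\section{Maximality of spectral subalgebras associated with $\F$-dynamical systems}

Throughout this section $(X,G,\alpha)$ is a faithful $\F$-dynamical system.

\begin{proposition}\label{reduce}
Suppose that $X^\alpha(\E)$ is maximal and that $\E$ is not self-adjoint. Then $\E$ is analytic along a nontrivial one-parameter subgroup $\theta$. For every such $\theta$ we have $X^\alpha(\E)=X^{\alpha\circ\theta}([0,\infty))$, and $\alpha\circ\theta$ satisfies Condition \ref{SC}.
\end{proposition}

\begin{proof}
The averages $\int_K\alpha_k(x)\,dk$ converge to $x$ as $K\in\cK$ decreases. So there is $K_0\in\cK$ with $X^{K_0}\not\subset X^\alpha(\E)$. Let $\E_0$ be the $w^*$-closure of $\cU|_{K_0}$ in $L^\infty(K_0)$. It is an invariant algebra on $K_0$, and it contains the restriction of every continuous function in $\E$. Its spectral subalgebra for $\alpha|_{K_0}$ contains both $X^\alpha(\E)$ and $X^{K_0}$. By maximality this spectral subalgebra is $X$.

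Thus $\E_0$ contains all the functions $\varphi_x|_{K_0}$. They form a self-adjoint family which separates points. By Lemma \ref{basic}, $\E_0=L^\infty(K_0)$. If a measure on $K_0$ annihilates $\cU|_{K_0}$, so do its convolutions with continuous functions. These convolutions then vanish, and so does the measure. Hence $\cU|_{K_0}$ is norm dense in $C(K_0)$, and Theorem \ref{alt} provides $\theta$.

For any such $\theta$ we have $X^\alpha(\E)\subset X^{\alpha\circ\theta}([0,\infty))$. The latter algebra is proper by (\ref{strict}), so the two are equal. Now apply Theorem \ref{pel} i).
\end{proof}

Let $G$ be abelian. Its one-parameter subgroups $\theta$ correspond to the continuous homomorphisms $\ell:\widehat G\to\R$ through $\gamma(\theta(t))=e^{it\ell(\gamma)}$. Write $\alpha^\ell=\alpha\circ\theta$. The analytic algebra of this flow is $X^\alpha(\{\ell\ge0\})$. The algebra $X^\alpha(P)$ depends only on $P\cap sp(\alpha)$, and $sp(\alpha)$ may be a small part of $\widehat G$. Nevertheless maximality almost determines $P$.

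\begin{lemma}\label{half}
Let $G$ be abelian, and let $P\subset\widehat G$ be a closed subsemigroup containing $0$ such that $X^\alpha(P)$ is maximal. If $\ell\ne0$ is a continuous homomorphism with $\ell\ge0$ on $P$, then
\[
\{\ell>0\}\cup\big(sp(\alpha)\cap\ker\ell\big)\subset P .
\]
\end{lemma}

\begin{proof}
Put $A=X^\alpha(P)$, $\beta=\alpha^\ell$ and $P_0=P\cap(-P)$. By maximality $A=X^\beta([0,\infty))$, so $\beta$ satisfies Condition \ref{SC}. Also $X^\beta=A\cap A^*=X^\alpha(P_0)$ and $\ell(P_0)=\{0\}$. By faithfulness, the finite sums of elements of $sp(\alpha)$ are dense in $\widehat G$. To prove that $\{\ell>0\}\subset P$, it therefore suffices to treat such a sum $\gamma$ with $\ell(\gamma)>0$.

\emph{Case a).} Here $X=E^*+X^\beta+E$. Apply Lemma \ref{scalar} with $J=\ol{EE^*}$ and $H=P_0^\perp$, for which $X^H=X^\beta$. It shows that $sp(\alpha|_E)\subset\gamma_1+P_0$ for some $\gamma_1\in sp(\alpha|_E)\subset P$. Hence $\gamma\in n\gamma_1+P_0$ for an integer $n$. Since $\ell(\gamma)>0$, we have $n>0$ and $\gamma\in P$.

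\emph{Case b).} The closed ideal $Y$ is generated by $X^\beta((0,\infty))$, so it is $\alpha$-invariant. If a closed set $V$ misses $sp(\alpha|_Y)$, then $X^\alpha(V)\cap Y=\{0\}$, and hence $X^\alpha(V)\subset X^\beta$. Thus $sp(\alpha)\setminus sp(\alpha|_Y)\subset P_0$. We may therefore assume that $\gamma=\gamma_1+\dots+\gamma_n$ with all $\gamma_i\in sp(\alpha|_Y)$.

Fix $\varepsilon>0$ with $2n\varepsilon<\ell(\gamma)$, and put $Z=Y^\beta([-\varepsilon,0])$. There is an open interval $I$ meeting $sp(\beta|_Y)$ with $Y^\beta(I)\subset Z$: take $(-\varepsilon,0)$ if it meets the spectrum, and $(-\varepsilon,\varepsilon)$ otherwise. For nonzero $\beta$-invariant subspaces $E,F\subset Y$, Theorem \ref{pel} ii) with $D=\ol{FYF^*}$ now gives
\begin{equation}\label{link}
EZF\ne\{0\}.
\end{equation}

Let $V$ be a compact symmetric neighborhood of $0$ on which $|\ell|\le\varepsilon$. Put $E_i=Y^\alpha(\gamma_i+V)\neq\{0\}$. Since $Z\subset A^*$, the space $Z$ is the closed span of the subspaces $Z\cap X^\alpha(-\delta+V)$, $\delta\in P$. Using (\ref{link}) repeatedly, we find $\delta_1,\dots,\delta_{n-1}\in P$ such that the corresponding subspaces $Z_i$ satisfy
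\[
E_1Z_1E_2\cdots Z_{n-1}E_n\ne\{0\}.
\]
A nonzero element of this product has $\beta$-spectrum in $[\ell(\gamma)-2n\varepsilon,\infty)$, so it belongs to $A$. Its $\alpha$-spectrum is thus a nonempty subset of
\[
P\cap\Big(\gamma-\sum_i\delta_i+V_n\Big),
\]
where $V_n$ is the sum of $2n-1$ copies of $V$. Adding $\sum_i\delta_i\in P$, we see that $P$ meets $\gamma+V_n$. Since $V$ is arbitrarily small, $\gamma\in P$.

Finally let $\gamma\in sp(\alpha)\cap\ker\ell$. If $\ker\ell$ is not open, then $\gamma$ lies in the closure of $\{\ell>0\}$. If it is open, then $\{0\}\ne X^\alpha(V)\subset A$ for all small closed neighborhoods $V$ of $\gamma$. In both cases $\gamma\in P$.
\end{proof}

This lemma also restricts the one-parameter subgroups that can occur in a noncommutative group.

\begin{proposition}\label{lie}
In Proposition \ref{reduce}, let $G$ be a Lie group with Lie algebra $\g$. The generators of the one-parameter subgroups along which $\E$ is analytic span an ideal of $\g$ isomorphic to $\R$ or to $\mathfrak{sl}_2(\R)$.
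\end{proposition}

\begin{proof}
By Lemma \ref{cone}, these generators form a closed convex cone $W\ne\{0\}$. It is invariant under the adjoint action, so $\mathfrak h=W-W$ is an ideal. All nonzero elements of $W$ give the same analytic algebra. By (\ref{strict}), $W\cap(-W)=\{0\}$.

Let $\eta,\eta'\in W\setminus\{0\}$ commute. Let $H$ be the closure of $\exp(\R\eta+\R\eta')$, and let $\ell,\ell'$ be the corresponding homomorphisms on $\widehat H$. The spectral subalgebra of $\{\ell\ge0\}\cap\{\ell'\ge0\}$ for $\alpha|_H$ is $X^\alpha(\E)$. By Lemma \ref{half}, $\ell(\gamma)>0$ implies $\ell'(\gamma)\ge0$. Fix $\gamma_1$ with $\ell(\gamma_1)>0$. Applying this implication to $m\gamma_1-n\gamma$, with $n>0$ and $m/n$ decreasing to $\ell(\gamma)/\ell(\gamma_1)$, gives $\ell'(\gamma)\le\ell(\gamma)\ell'(\gamma_1)/\ell(\gamma_1)$. Replacing $\gamma$ by $-\gamma$ gives equality. So $\eta$ and $\eta'$ are proportional. It follows that every interior point $\eta$ of $W$ in $\mathfrak h$ has centralizer $\R\eta$ in $\mathfrak h$.

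Suppose that $\dim\mathfrak h>1$, and let $\zeta$ belong to an abelian ideal of $\mathfrak h$. For interior $\eta$ we have $e^{t\,\mathrm{ad}\,\zeta}\eta=\eta+t[\zeta,\eta]\in W$ for all $t\in\R$. Since $W$ contains no line, $[\zeta,\eta]=0$ and $\zeta\in\R\eta$. This holds for all interior $\eta$, so $\zeta=0$. Thus $\mathfrak h$ is semisimple. It has an element with one-dimensional centralizer, so it is $\mathfrak{sl}_2(\R)$ or $\mathfrak{su}_2$. The latter is impossible, since there $\eta$ is conjugate to $-\eta$.
\end{proof}

The second alternative occurs. Let $G=PSU(1,1)$ act on $C(\T)$, and let $\E$ be generated by the coefficient functions of the elements of the disc algebra. Then $\E$ is analytic along the suitably oriented rotation group, and $X^\alpha(\E)$ is the disc algebra.

We can now state our main result.

\begin{theorem}\label{main}
Let $G$ be a locally compact group, $(X,G,\alpha)$ a faithful $\F$-dynamical system, and $\E$ an invariant algebra on $G$.

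i) Suppose that $\E$ is not self-adjoint. Then $X^\alpha(\E)$ is a maximal $\F$-closed subalgebra of $X$ if and only if there is a one-parameter subgroup $\theta$ of $G$ such that
\[
X^\alpha(\E)=X^{\alpha\circ\theta}([0,\infty))
\]
and $\alpha\circ\theta$ satisfies Condition \ref{SC}. If $G$ is a Lie group, the generator of $\theta$ can be taken in an ideal of its Lie algebra isomorphic to $\R$ or $\mathfrak{sl}_2(\R)$.

ii) Suppose that $\E$ is self-adjoint, so that $\E=L^\infty(G/N)$. Suppose also that $N$ is not an infinite torsion-free discrete group, or that $X$ is commutative. Then $X^\alpha(\E)=X^N$ is maximal if and only if $N$ has prime order and $\alpha|_N$ satisfies Condition \ref{Sp}.

iii) For every infinite torsion-free discrete normal subgroup $N$ of $G$, the equivalence in ii) fails for some faithful C*-dynamical system over $G$.
\end{theorem}

\begin{proof}
Part i) combines Propositions \ref{reduce} and \ref{lie} with Theorem \ref{pel} i). Part ii) combines Lemma \ref{basic}, Theorem \ref{fixed} and Remark \ref{commut}. Part iii) is Proposition \ref{exotic}.
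\end{proof}

\begin{corollary}\label{abelian}
Let $(X,G,\alpha)$ be a faithful $\F$-dynamical system with $G$ abelian, and let $P\subset\widehat G$ be a proper closed subsemigroup containing $0$. Exclude the case in which $P$ is a subgroup with $\widehat G/P$ compact and connected. Then $X^\alpha(P)$ is maximal if and only if one of the following holds.

i) There is a continuous homomorphism $\ell:\widehat G\to\R$ such that $\alpha^\ell$ satisfies Condition \ref{SC} and
\[
\{\ell>0\}\cup\big(sp(\alpha)\cap\ker\ell\big)\subset P\subset\{\ell\ge0\}.
\]

ii) $P$ is a subgroup of prime index, and $\alpha|_{P^\perp}$ satisfies Condition \ref{Sp}.

\noindent For every excluded pair $(G,P)$ there is a faithful C*-dynamical system in which $X^\alpha(P)$ is maximal.
\end{corollary}

\begin{proof}
Under i), the sets $P$ and $\{\ell\ge0\}$ have the same intersection with $sp(\alpha)$. So $X^\alpha(P)$ is the analytic algebra of $\alpha^\ell$, which is maximal.

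Conversely, suppose that $X^\alpha(P)$ is maximal and that $P$ is not a group. Apply Proposition \ref{reduce} to the algebra $\E_P$ of Remark \ref{EP}. The characters in $P$ belong to $\E_P$, so we obtain $\ell\ne0$ with $\ell\ge0$ on $P$ such that $\alpha^\ell$ satisfies Condition \ref{SC}. Lemma \ref{half} gives i).

If $P$ is a group, apply parts ii) and iii) of Theorem \ref{main} to $N=P^\perp$. This group is discrete and torsion-free exactly when its dual $\widehat G/P$ is compact and connected.
\end{proof}

For compact abelian $G$ no semigroup is excluded. For $G=\R^n$, the inclusions in i) say that $P$ is a closed half-space.

\end{document}
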